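# A direct approach to invariant chiral differential operators for abelian actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an abelian Lie algebra $\mathfrak g$ act diagonally on $V=\mathbb C^n$, and let $\mathcal S(V)$ be the $\beta\gamma$-system of $V$. Linshaw found finitely many generators for $\mathcal S(V)^{\mathfrak g[t]}$, including those of $n$ copies of the simple $\mathcal W_3$ algebra with $c=-2$, and showed that it is simple and belongs to a Howe pair. We give an elementary proof of these results, without bosonization or the representation theory of $\mathcal W_{1+\infty}$. The main step is a Vandermonde argument, in which one operator separates the terms of each nonzero Heisenberg mode. The proof also covers actions with degenerate trace form. For these, finite generation and the Howe property persist, but simplicity fails.

**Contents**

1. Introduction
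2. Vertex algebras
3. The charge decomposition of $\mathcal S(V)$
4. The case $\mathfrak g=gl(1)$, $V=\mathbb C$
5. General abelian actions

## 1. Introduction

When a torus acts diagonally on $V=\mathbb C^n$, its invariants in the Weyl algebra $\mathcal D(V)$ are easy to write down. They form a free module over the ring of Euler operators, with one basis element for each lattice point orthogonal to the action. These rings are studied in depth in [10]. Their vertex algebra counterpart is the commutant $\mathcal S(V)^{\Theta_+}=\mathcal S(V)^{\mathfrak g[t]}$ of the subalgebra $\Theta\subset\mathcal S(V)$ generated by the currents of the action.

The main result of Linshaw [7] describes this commutant for a diagonal action of an abelian Lie algebra. For $gl(1)$ acting on $\mathbb C$, it is the simple algebra $\mathcal W_{3,-2}$. In general it is generated by $n$ copies of $\mathcal W_{3,-2}$, a Heisenberg algebra, and finitely many monomials. It forms a Howe pair with $\Theta$, and it is simple. These are Theorems 6.2 and 7.2–7.5 of [7], and we prove them, with the same generators, as Theorems 4.1 and 5.1–5.4. We do not revisit the applications in [7] to the Zhu map and to transvectants.

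The proof in [7] chooses an orthonormal basis for the image of $\mathfrak g$, which presupposes that the trace form is nondegenerate there. This is automatic for algebraic tori. We make no such assumption, and we find that it is necessary as well as sufficient for simplicity.

### 1.1. Earlier proofs

The argument of [7] rests on two theorems.

The first says that the charge zero part of $\mathcal S(\mathbb C)$ is $\mathcal W_{1+\infty,-1}$, and that it acts irreducibly on every charge space [5, 9]. Kac and Radul obtain this from classical invariant theory and the Jacobson density theorem, by way of the Lie algebra of infinite matrices.

The second is Wang's factorization of $\mathcal W_{1+\infty,-1}$ into $\mathcal W_{3,-2}$ and a Heisenberg algebra [12]. Its proof uses the Friedan–Martinec–Shenker bosonization [3], the description of its image in [2], an induction on fermionic bilinears, and a full Wick calculation of the $\mathcal W_3$ relations.

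Later work can shorten parts of this route. By [8, Lemma 4.1], $\mathcal W_{1+\infty}$ is generated by its fields of weights $1,2,3$, and there is now a general theory of Heisenberg cosets which gives simplicity [1]. To use these results one must still identify the charge zero algebra, invoke an irreducibility theorem, and establish the $\mathcal W_3$ relations.

### 1.2. The method

We work in the polynomial ring underlying $\mathcal S(V)$. A mode of $\theta=-{:}\gamma\beta{:}$ is a sum of operators $\beta(p)\gamma(q)$. Except for the zero mode, the summands have distinct eigenvalues under the bracket with the weight-preserving mode of ${:}\partial\beta\,\partial\gamma{:}$, so they can be isolated one at a time. This gives generation and irreducibility together (Lemma 3.2). The $\mathcal W_3$ relations then follow from a dimension count in weights at most four, once a single constant has been computed.

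Several ingredients are borrowed. The generators, and the product formula (5.2) with its use for generation and simplicity, come from [7]. The operators $\beta(p)\gamma(q)$ are the matrix units of [5], and Lemma 3.2 is a direct form of the results of [5, 8, 9] quoted above. Bracketing Heisenberg modes with a zero mode of weight three is a familiar way to generate $\mathcal W_{1+\infty}$ and its deformations; see [11]. Lemma 3.3 uses the vacuum space argument of Lepowsky and Wilson [6]. Fixing the $\mathcal W_3$ relations by Virasoro symmetry goes back to Zamolodchikov [13]. All of these steps are proved below.

## 2. Vertex algebras

We work over $\mathbb C$, identify states with fields, and write $a(z)=\sum_k a(k)z^{-k-1}$. From the general theory [4] we use the commutator formula, skew-symmetry and Wick's theorem. We also use the fact that a subspace stable under the modes of some fields is stable under the modes of the subalgebra they generate.

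The algebra $\mathcal S(V)$ has generators $\beta^j,\gamma^j$ for $1\le j\le n$, whose only nontrivial brackets are $[\beta^j(p),\gamma^j(q)]=\delta_{p+q,-1}$. Its state space is the polynomial ring
$$\mathcal S(V)=\mathbb C[\beta^j_p,\gamma^j_p\mid 1\le j\le n,\ p\ge0],$$
on which, for $p\ge 0$,
$$\beta^j(-p-1)=\beta^j_p,\qquad \gamma^j(-p-1)=\gamma^j_p,\qquad \beta^j(p)=\frac{\partial}{\partial\gamma^j_p},\qquad \gamma^j(p)=-\frac{\partial}{\partial\beta^j_p}.\tag{2.1}$$
A monomial corresponds to the iterated Wick product of the fields $\partial^p\beta^j/p!$ and $\partial^p\gamma^j/p!$. *Products of states written without colons are taken in this polynomial ring.*

We give $\beta^j_p$ and $\gamma^j_p$ weight $p+\frac12$. This is the grading defined by the standard conformal vector $\sum_jT^j$, where $T^j=\frac12(\beta^j_0\gamma^j_1-\beta^j_1\gamma^j_0)$ has central charge $-1$.

A monomial has *charge* $l\in\mathbb Z^n$ if, for each $j$, its degree in the $\gamma^j_p$ minus its degree in the $\beta^j_p$ is $l_j$. Let $\mathcal S_l$ be the span of these monomials. Its lowest weight space is spanned by
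$$\omega_l=\prod_{l_j>0}(\gamma^j_0)^{l_j}\prod_{l_j<0}(\beta^j_0)^{-l_j}.$$

### 2.1. Commutants

For a subalgebra $\mathcal A\subset\mathcal S(V)$, the commutant $\mathrm{Com}(\mathcal A,\mathcal S(V))$ is the joint kernel of all $a(k)$ with $a\in\mathcal A$ and $k\ge0$. Equivalently, it consists of the fields whose modes commute with those of $\mathcal A$. It suffices to test this on generators of $\mathcal A$. Two subalgebras form a *Howe pair* if each is the commutant of the other.

Put $\theta^j=-\beta^j_0\gamma^j_0$, and $\theta^a=\sum_ja_j\theta^j$ for $a\in\mathbb C^n$. With the bilinear form $\langle a,b\rangle=\sum_j a_jb_j$, we have
$$[\theta^a(k),\theta^b(k')]=-k\langle a,b\rangle\delta_{k+k',0},\qquad \theta^a(0)|_{\mathcal S_l}=-\langle a,l\rangle.\tag{2.2}$$
For a subspace $B\subset\mathbb C^n$, let $\mathcal H(B)$ be the subalgebra generated by the $\theta^b$ with $b\in B$.

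The image of a diagonal action $\rho:\mathfrak g\to\mathrm{End}(V)$ is a subspace $A\subset\mathbb C^n$, on which $\langle\ ,\ \rangle$ is the trace form. The currents of the action generate $\Theta=\mathcal H(A)$, and by definition $\mathcal S(V)^{\Theta_+}=\mathrm{Com}(\Theta,\mathcal S(V))$.

### 2.2. The algebra $\mathcal W_{3,-2}$

The universal $\mathcal W_3$ algebra with $c=-2$ is generated by a Virasoro field $L$ of central charge $-2$ and a primary field $W$ of weight $3$, subject to
$$\begin{gathered}W(5)W=-\tfrac23,\qquad W(4)W=0,\qquad W(3)W=2L,\qquad W(2)W=\partial L,\\ W(1)W=\tfrac83{:}LL{:}-\tfrac12\partial^2L,\qquad W(0)W=\tfrac43\partial({:}LL{:})-\tfrac13\partial^3L,\end{gathered}\tag{2.3}$$
and $W(k)W=0$ for $k>5$. These two fields generate it strongly, and $\mathcal W_{3,-2}$ denotes its unique simple quotient. Thus any simple vertex algebra generated by two such fields is isomorphic to $\mathcal W_{3,-2}$.

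## 3. The charge decomposition of $\mathcal S(V)$

Fix an index $j$ and omit it for the moment. We have
$$\theta(k)=-\sum_{p+q=k-1}{:}\beta(p)\gamma(q){:}\,.\tag{3.1}$$
For $k>0$, substituting (2.1) gives
$$\begin{aligned}\theta(k)&=\sum_{p\ge0}\Big(\beta_p\frac{\partial}{\partial\beta_{p+k}}-\gamma_p\frac{\partial}{\partial\gamma_{p+k}}\Big)+\sum_{p=0}^{k-1}\frac{\partial^2}{\partial\beta_p\,\partial\gamma_{k-1-p}},\\ \theta(-k)&=\sum_{p\ge0}\Big(\beta_{p+k}\frac{\partial}{\partial\beta_p}-\gamma_{p+k}\frac{\partial}{\partial\gamma_p}\Big)-\sum_{p=0}^{k-1}\beta_p\gamma_{k-1-p}.\end{aligned}\tag{3.2}$$
Write
$$u=\beta_0\gamma_0,\qquad T=\tfrac12(\beta_0\gamma_1-\beta_1\gamma_0),\qquad J=\beta_1\gamma_1,\qquad K=\beta_2\gamma_0+\beta_0\gamma_2,$$
and define
$$L=\tfrac12u^2+2T,\qquad U=u^3+9uT+3K-6J,\qquad W=\sqrt{2/27}\;U.$$
The fields $L$ and $W$ are those called $L_{\mathcal S}$ and $W_{\mathcal S}$ in [7].

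**Lemma 3.1.** *The fields $L$ and $W$ commute with $\theta$, and*
$$L=T+\tfrac12{:}\theta\theta{:}\,,\tag{3.3}$$
$$-3J=2U+\theta(-1)(4L+2T)+\theta(-3)1.\tag{3.4}$$
*In particular, $J$ lies in the subalgebra generated by $\theta,L,W$.*

*Proof.* The first line of (3.2) gives the following values.

| | $u^2$ | $T$ | $u^3$ | $uT$ | $K$ | $J$ |
|---|---|---|---|---|---|---|
| $\theta(1)$ | $4u$ | $-u$ | $9u^2$ | $2T-u^2$ | $-2T$ | $2T$ |
| $\theta(2)$ | $0$ | $0$ | $0$ | $0$ | $0$ | $0$ |
| $\theta(3)$ | $0$ | $0$ | $0$ | $0$ | $2$ | $1$ |

Hence these three modes kill $L$ and $U$. So does $\theta(0)$ by charge, and so do the higher modes by weight.

The second line of (3.2) gives $\theta(-1)\theta=u^2+2T$, which is (3.3). It also gives
$$\theta(-1)u^2=-u^3-4uT,\qquad \theta(-1)T=-uT+J-\tfrac12K,\qquad\theta(-3)1=-J-K.$$
Since $4L+2T=2u^2+10T$, these imply (3.4). $\square$

We now restore the index $j$, and put $D^j=J^j(2)$. The next lemma is the main step.

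**Lemma 3.2.** *Let $N\subset\mathcal S_l$ be a nonzero subspace which is stable under all $D^j$ and all $\theta^j(k)$. Then $N=\mathcal S_l$.*

*Proof.* Fix $j$ and omit it again. Since $J={:}\partial\beta\,\partial\gamma{:}$, we have $D=-\sum_p p(p+1)\,{:}\beta(p)\gamma(-p-1){:}$, and therefore
$$[D,\beta(p)]=p(p+1)\beta(p),\qquad [D,\gamma(q)]=-q(q+1)\gamma(q).$$
Now $p(p+1)-q(q+1)=(p+q+1)(p-q)$. So for $v\in N$, $k\ne0$ and $s\ge0$, formula (3.1) shows that $N$ contains
$$\big((\mathrm{ad}\,D)^s\theta(k)\big)v=-\sum_{p+q=k-1}\big(k(p-q)\big)^s\,\beta(p)\gamma(q)v.$$
Only finitely many of the vectors $\beta(p)\gamma(q)v$ in this sum are nonzero, and the numbers $k(p-q)$ are distinct. By the Vandermonde determinant, each of these vectors lies in $N$. In view of (2.1), $N$ is thus stable, for every $j$, under
$$\beta^j_p\gamma^j_q,\quad\frac{\partial^2}{\partial\beta^j_p\,\partial\gamma^j_q}\quad(p,q\ge0),\qquad\quad\beta^j_p\frac{\partial}{\partial\beta^j_q},\quad\gamma^j_p\frac{\partial}{\partial\gamma^j_q}\quad(p\ne q).\tag{3.5}$$

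Choose $0\neq v\in N$ whose top weight is as small as possible. Every operator in (3.5) that lowers weight must kill $v$. The last two families, with $p=0$, show that $v$ involves only variables with subscript $0$. The second family shows that no monomial of $v$ contains both $\beta^j_0$ and $\gamma^j_0$. Hence $v$ is a multiple of $\omega_l$.

Finally, every monomial of charge $l$ arises from $\omega_l$ by raising subscripts and then multiplying by pairs $\beta^j_p\gamma^j_q$. The operators (3.5) perform these steps up to nonzero scalars. $\square$

Let $\mathcal W\subset\mathcal S_0$ be the subalgebra generated by all $L^j$ and $W^j$. It commutes with every $\theta^a$. Let $M_l\subset\mathcal S_l$ be the $\mathcal W$-module generated by $\omega_l$, so that $M_0=\mathcal W$.

Let $P$ be the polynomial ring in variables $t^j_k$, for $1\le j\le n$ and $k\ge1$. It acts on $\mathcal S(V)$ by $t^j_k\mapsto\theta^j(-k)$. For $a\in\mathbb C^n$, put $t^a_k=\sum_ja_jt^j_k$ and $\partial_{a,k}=\sum_ja_j\,\partial/\partial t^j_k$.

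**Lemma 3.3.** *The map $P\otimes M_l\to\mathcal S_l$ given by $f\otimes v\mapsto fv$ is bijective. Under it, $\mathcal W$ acts on the second factor, and*
$$\theta^a(-k)=t^a_k\otimes1,\qquad\theta^a(0)=-\langle a,l\rangle,\qquad\theta^a(k)=-k\,\partial_{a,k}\otimes1\qquad(k>0).\tag{3.6}$$
*Moreover, $M_l$ is an irreducible $\mathcal W$-module.*

*Proof.* For $k>0$, the mode $\theta^a(k)$ kills the lowest weight vector $\omega_l$, and hence all of $M_l$. By (2.2), the map intertwines the actions as stated. Its kernel is therefore stable under all partial derivatives of $P$. If the kernel were nonzero, differentiating would produce a nonzero element $1\otimes v$ in it, which is absurd. So the map is injective.

Let $M\subset M_l$ be any nonzero submodule. The image of $P\otimes M$ is stable under the modes of all $\theta^j,L^j,W^j$, hence under all $D^j$ by Lemma 3.1. By Lemma 3.2 this image is $\mathcal S_l$. Thus the map is surjective, and injectivity forces $M=M_l$. $\square$

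## 4. The case $\mathfrak g=gl(1)$, $V=\mathbb C$

Here $n=1$, and $\Theta$ is generated by $\theta$.

**Theorem 4.1.** *The algebra $\mathcal S(\mathbb C)^{\Theta_+}$ is generated by $L$ and $W$, and these fields identify it with $\mathcal W_{3,-2}$.*

*Proof.* By Lemma 3.3, the joint kernel of the $\theta(k)$ with $k\ge0$ is $M_0=\mathcal W$, and $\mathcal W$ is simple. It remains to check the relations of Section 2.2.

*Low weights.* Counting monomials with $r$ factors $\beta_p$ and $r$ factors $\gamma_p$, we find that $\mathcal S_0$ has graded dimension
$$\sum_{r\ge0}\frac{q^r}{(1-q)^2\cdots(1-q^r)^2}=1+q+3q^2+6q^3+12q^4+\cdots.$$
Since $\mathcal S_0\cong P\otimes\mathcal W$, we get the graded dimension of $\mathcal W$ on multiplying by $\prod_{k\ge1}(1-q^k)=1-q-q^2+O(q^5)$. So $\mathcal W$ has dimensions $1,0,1,2,3$ in weights $0,\dots,4$.

The automorphism $\beta\mapsto\gamma$, $\gamma\mapsto-\beta$ fixes $T$ and negates $u,J,K$. It therefore fixes $L$ and negates $W$. Call its two eigenspaces in $\mathcal W$ even and odd. In weights at most $2$, $\mathcal W$ is spanned by the even elements $1$ and $L$.

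*The Virasoro relations.* By (3.3), $L(k)=T(k)$ on $\mathcal W$ for $k\ge0$. Thus on $\mathcal W$ we have $L(0)=\partial$, and $L(1)$ is the weight operator. The element $L(2)L$ has weight one and so vanishes. Also $L(3)L=T(3)(2T)=-1$, because a mode of the quadratic field $T$ cannot take the quartic $u^2$ to a nonzero constant. Hence $L$ is a Virasoro field with $c=-2$.

For $k\ge2$, the element $L(k)W$ is odd and of weight at most $2$, so it vanishes. Hence $W$ is primary of weight $3$.

*The constant term.* The operator $U(5)$ commutes with the modes of $\theta$ and lowers weight by $3$. Applying it to (3.4) gives $2U(5)U=-3U(5)J$.

The only normally ordered monomial in the modes that takes $J=\beta_1\gamma_1$ to a nonzero constant is $\beta(1)\gamma(1)$, and this constant is $-1$. For $p+q=2$, the coefficient of $\beta(1)\gamma(1)$ in $(\beta_p\gamma_q)(5)$ is $(p+1)(q+1)$. Its coefficient in $U(5)$ is therefore $3\cdot6-6\cdot4=-6$. So $U(5)J=6$, $U(5)U=-9$, and $W(5)W=-\frac23$.

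*The other terms.* Put $w_k=W(k)W$, which is even of weight $5-k$. In particular $w_4=0$. With $L_r=L(r+1)$, the fact that $W$ is primary gives
$$L_rw_k=(2r+2-k)\,w_{k+r}\qquad(r>0).\tag{4.1}$$
The Virasoro relations with $c=-2$ give $L_2L=-1$, $L_1\partial L=4L$, and
$$L_1({:}LL{:})=3\partial L,\qquad L_2({:}LL{:})=6L,\qquad L_1\partial^2L=10\,\partial L,\qquad L_2\partial^2L=12L.$$
These formulas show that $\partial L\neq0$, and that ${:}LL{:}$ and $\partial^2L$ are independent. The elements $W$ and $\partial W$ are odd and nonzero. By the dimension count, the even parts of weights $3$ and $4$ have bases $\{\partial L\}$ and $\{{:}LL{:},\partial^2L\}$.

Now apply (4.1). From $L_2w_3=3w_5=-2$ we get $w_3=2L$. From $L_1w_2=2w_3$ we get $w_2=\partial L$. Writing $w_1=x\,{:}LL{:}+y\,\partial^2L$, the equations $L_1w_1=3w_2$ and $L_2w_1=5w_3$ become
$$3x+10y=3,\qquad 6x+12y=10,$$
so $x=\frac83$ and $y=-\frac12$. Finally, skew-symmetry gives
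$$2w_0=\partial w_1-\tfrac12\partial^2w_2+\tfrac16\partial^3w_3=\tfrac83\partial({:}LL{:})-\tfrac23\partial^3L.$$
This proves (2.3). $\square$

The Howe property in this case is included in Theorem 5.3.

## 5. General abelian actions

Let $n$ and $A\subset\mathbb C^n$ be arbitrary, and put $\Lambda=A^\perp\cap\mathbb Z^n$. The pairs $L^j,W^j$ lie in different factors of $\mathcal S(V)=\mathcal S(\mathbb C)^{\otimes n}$, so Theorem 4.1 gives $\mathcal W\cong\mathcal W_{3,-2}^{\otimes n}$.

For a subspace $B\subset\mathbb C^n$, let $P(B)\subset P$ be the subring generated by the $t^b_k$ with $b\in B$. Lemma 3.3 identifies $\mathcal H(B)$ with $P(B)\otimes1$. We have
$$\{f\in P\mid \partial_{b,k}f=0\ \text{ for all } b\in B,\ k\ge1\}=P(B^\perp).\tag{5.1}$$
To see this, extend a basis $b^1,\dots,b^s$ of $B$ to a basis of $\mathbb C^n$, and let $c^1,\dots,c^n$ be the dual basis. The $\partial_{b^i,k}$ are the partial derivatives for the coordinates $t^{c^i}_k$, and $c^{s+1},\dots,c^n$ span $B^\perp$. This does not require the form to be nondegenerate on $B$.

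**Theorem 5.1.** *We have*
$$\mathcal S(V)^{\Theta_+}=\bigoplus_{l\in\Lambda}\mathcal C_l,\qquad\mathcal C_l=P(A^\perp)\otimes M_l.$$
*The subalgebra $\mathcal C_0$ is isomorphic to $\mathcal H(A^\perp)\otimes\mathcal W_{3,-2}^{\otimes n}$, and $\mathcal C_l$ is the $\mathcal C_0$-module generated by $\omega_l$. If $A\cap A^\perp=0$, each $\mathcal C_l$ is irreducible.*

*Proof.* Use (3.6) for $a\in A$. The modes $\theta^a(0)$ impose $l\in\Lambda$, and by (5.1) the positive modes cut $P$ down to $P(A^\perp)$. This proves all but the last assertion.

If $A\cap A^\perp=0$, the form is nondegenerate on $A^\perp$. The modes $\theta^b(k)$ with $b\in A^\perp$ and $k>0$ then supply all partial derivatives of $P(A^\perp)$. A nonzero submodule of $\mathcal C_l$ therefore meets $1\otimes M_l$ nontrivially, and it contains $\omega_l$ because $M_l$ is irreducible. $\square$

To pass between the summands, let $l,l'\in\mathbb Z^n$. Set $d_j=\min(|l_j|,|l'_j|)$ if $l_jl'_j<0$, and $d_j=0$ otherwise. Put $d=\sum_jd_j$. In the Wick expansion of $\omega_l(z)\omega_{l'}$, the coefficient of $z^{-d}$ comes from the terms having the maximal number $d_j$ of contractions for every $j$. Each such term contributes $\omega_{l+l'}$ with the same sign $\prod_{l_j>0}(-1)^{d_j}$. Hence
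$$\omega_l(d-1)\,\omega_{l'}\in\mathbb C^\times\,\omega_{l+l'}.\tag{5.2}$$

**Theorem 5.2.** *Let $b^1,\dots,b^s$ be a basis of $A^\perp$, and let $l^1,\dots,l^r$ be a $\mathbb Z$-basis of $\Lambda$. Then $\mathcal S(V)^{\Theta_+}$ is generated by the finite set*
$$\theta^{b^1},\dots,\theta^{b^s},\qquad L^1,W^1,\dots,L^n,W^n,\qquad\omega_{\pm l^1},\dots,\omega_{\pm l^r}.$$
*If $\Lambda=0$, these are strong generators.*

*Proof.* By Theorem 5.1, all these fields lie in the commutant, and the $\theta^{b^i},L^j,W^j$ strongly generate $\mathcal C_0$. By (5.2), the subalgebra generated by the $\omega_{\pm l^i}$ contains $\omega_l$ for every $l\in\Lambda$. Each $\mathcal C_l$ is generated by $\omega_l$ over $\mathcal C_0$. $\square$

**Theorem 5.3.** *For every diagonal action, $\mathrm{Com}(\mathcal S(V)^{\Theta_+},\mathcal S(V))=\Theta$. Thus $\Theta$ and $\mathcal S(V)^{\Theta_+}$ are a Howe pair.*

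*Proof.* The double commutant clearly contains $\Theta$. Conversely, let $v$ lie in it. Then $v$ is killed by $E=\sum_jL^j(1)$. By (3.3),
$$E=\mathrm{wt}+\sum_j\Big(\tfrac12\theta^j(0)^2+\sum_{k>0}\theta^j(-k)\theta^j(k)\Big).$$
On $M_l$ this is $\mathrm{wt}+\frac12\sum_jl_j^2$, which is diagonalizable with positive eigenvalues except on $\mathbb C1\subset M_0$. Since $E$ acts on the second factor of $P\otimes M_l$, we conclude that $v\in P\otimes1$.

The vector $v$ is also killed by $\theta^b(k)$ for all $b\in A^\perp$ and $k>0$. By (5.1), it lies in $P(A^{\perp\perp})\otimes1=\mathcal H(A)=\Theta$. $\square$

**Theorem 5.4.** *The vertex algebra $\mathcal S(V)^{\Theta_+}$ is simple if and only if $A\cap A^\perp=0$.*

*Proof.* Suppose $A\cap A^\perp=0$, and let $\mathcal I$ be a nonzero ideal. For $b\in A^\perp$, the operator $\theta^b(0)$ preserves $\mathcal I$ and acts on $\mathcal C_l$ by $-\langle b,l\rangle$. These eigenvalues distinguish the points of $\Lambda$, since the form is nondegenerate on $A^\perp$. Thus $\mathcal I\cap\mathcal C_l\neq0$ for some $l$. Theorem 5.1 gives $\omega_l\in\mathcal I$, and applying (5.2) to $\omega_{-l}$ and $\omega_l$ gives $1\in\mathcal I$.

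Suppose instead that $0\ne a\in A\cap A^\perp$. Then $\theta^a$ lies in both $\Theta$ and $\mathcal S(V)^{\Theta_+}$, so it is central in the latter. It generates the ideal $\sum_{k>0}\theta^a(-k)\,\mathcal S(V)^{\Theta_+}$. This ideal is nonzero, and it is proper because it lies in positive weight. $\square$

**Remark 5.5.** The condition $A\cap A^\perp=0$ holds exactly when $A$ has an orthonormal basis, which is the setting of [7, Section 7]. It holds whenever $A$ is spanned by real vectors, and it fails for $A=\mathbb C\,(1,\sqrt{-1})\subset\mathbb C^2$. Theorem 7.5 of [7] must therefore be read with this hypothesis. The ideal generated by a null Heisenberg field in its own commutant is also studied in [14, Lemma 4.3].
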